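\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\begin{frontmatter}

\title{On the exact condition for the equivalence of two standard random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the full site occupation probabilities of the discrete-time Polya walk and of the Montroll-Weiss walk with exponential waiting times. The lattice may be periodic under any countable group, and the jumps are arbitrary, with no moment assumptions. We prove that, once parity effects are averaged out, the total variation distance between the two models converges to the distance between two centred Gaussian laws with variances $1-\kappa$ and $1$, and we determine $\kappa$ by an exact variational formula. The models are equivalent if and only if $\kappa=0$. A bias is neither necessary nor sufficient for non-equivalence.
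\end{abstract}

\end{frontmatter}

\section{Introduction}

Lattice random walks are among the basic models of transport (see, e.g.,~\cite{hughes}), and they come with two standard clocks. In the Polya walk one jump is made per unit of time. In the Montroll-Weiss walk~\cite{mw} the same jumps are separated by independent waiting times, which we take to be exponential with mean $1$ unless stated otherwise.

B\'enichou, Lindenberg and Oshanin~\cite{blo} compared the two models for nearest-neighbour jumps on hyper-cubic lattices. They found that the variances agree for symmetric walks but differ in the direction of an applied field. The difference of the diffusion coefficients was also obtained by Derrida~\cite{derrida} and, for all periodic Euclidean lattices, by Koza~\cite{koza}. Chiuchi\`u and Pigolotti~\cite{cp} extended it to higher cumulants and to arbitrary currents of finite Markov chains. These results concern moments of chosen observables. Entire distributions have been compared in the theory of compound Poisson approximation (see~\cite{prokhorov} and the survey~\cite{cn}), and mixing times have been compared on finite graphs~\cite{csc,hp}. For jumps of finite variance on a Euclidean lattice, the distance between the two models can be read off from the local central limit theorem. That route is not available for general jumps or general lattices.

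Here we determine when \textit{any} observation of the position can tell the two models apart at long times, and how well. We show that the answer always depends on a single constant $\kappa$, the fraction of the variance of the number of jumps that can be recovered from the position. The two main results are the limit law in Eq.~(\ref{main}), which covers all clocks with fluctuations of order $\sqrt{t}$, and the formula for $\kappa$ in Eq.~(\ref{formula}). To our knowledge both are new in this generality. They require no moments, symmetry or commutativity.

\section{Deterministic clock vs random clock}

Consider a lattice with sites $(x,i)$, where $x$ belongs to a countable group $G$ and $i$ to a finite set $\Sigma$, the unit cell. From $(x,i)$ the walker jumps to $(xg,j)$ with probability $\mu(a)$, where $a=(i,g,j)$. We assume only that the induced Markov chain on the \textit{states} $i\in\Sigma$ is irreducible. The choice $G=\mathbb{Z}^d$ gives the periodic Euclidean lattices, with jumps of any range. When $\Sigma$ is a single point we have a random walk on the group $G$.

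A \textit{step} is a triple $a$ with $\mu(a)>0$. A \textit{word} $w=a_1\ldots a_n$ is a sequence of steps, each beginning in the state where the previous one ends, and there is an empty word at each state. Its length is $|w|=n$ and its \textit{product} is $[w]=(i,g_1\cdots g_n,j)$, where $i$ and $j$ are its first and last states. Products with matching states are multiplied in the obvious way.

Unless a starting site is specified, the walker starts at the identity of $G$ in a state drawn from the stationary law $\rho$ on $\Sigma$. Its steps $\omega=(a_1,a_2,\ldots)$ then form a stationary ergodic Markov chain, with law $\Prob$. The two models are
\begin{equation}
X_n=[a_1\ldots a_n], \qquad Y_t=X_{N_t},
\end{equation}
where $N_t$ is an independent Poisson process of unit rate. Each records the initial and the current site. We write $\pi_t(n)=e^{-t}t^n/n!$. The norm $\|\cdot\|$ of a signed measure is the total mass of its absolute value, and the total variation distance $\dtv$ is half the norm of the difference of two laws.

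The differences $|w|-|w'|$ over pairs with $[w]=[w']$ form a subgroup $q\mathbb{Z}$ of $\mathbb{Z}$, as one sees by joining two such pairs with a connecting word. The position thus reveals the number of steps modulo $q$. For nearest-neighbour jumps on a hyper-cubic lattice, $q=2$. If $q=0$ the position reveals this number exactly, and $\dtv(X_n,Y_n)=1-\pi_n(n)\to1$. We set this trivial case aside and assume $q\geq1$.

\paragraph{The constant $\kappa$}
Define
\begin{equation}
V(t)=\Var\,\E[N_t\mid Y_t],
\end{equation}
so that $V(t)/t^2$ is the Fisher information about $t$ contained in $Y_t$. Divide $[0,t]$ into consecutive intervals of lengths $t_1,\ldots,t_m$. Let $K_l$ be the number and $U_l$ the product of the steps made in the $l$-th interval. By the Markov property, given $U=(U_1,\ldots,U_m)$ the $K_l$ are independent, and the law of $K_l$ depends only on $U_l$ and $t_l$. Since $K_l$ is independent of $U_1,\ldots,U_{l-1}$, the variables $\E[K_l\mid U_l]-t_l$ are martingale differences. Their variances are $V(t_l)$ by stationarity. As $Y_t$ is a function of $U$, we obtain
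\begin{equation}
\label{pyth}
\E\big(\E[N_t\mid U]-\E[N_t\mid Y_t]\big)^2=\sum_{l=1}^m V(t_l)-V(t).
\end{equation}
This is the projection argument familiar from Fisher information inequalities~\cite{stam}. It shows that $V$ is subadditive. Since $0\leq V(t)\leq t$, the limit
\begin{equation}
\label{kappa}
\kappa=\lim_{t\to\infty}\frac{V(t)}{t}=\inf_{t>0}\frac{V(t)}{t}
\end{equation}
exists. Because $q\geq1$, $N_t$ is not a function of $Y_t$, and hence $0\leq\kappa<1$.

\paragraph{The number of jumps given the position}
Put $S_n=(N_n-n)/\sqrt n$ and $W_n=\E[S_n\mid Y_n]$. We show that, for every real $\theta$,
\begin{equation}
\label{clt}
\E\left|\E[e^{\ii\theta S_n}\mid Y_n]-e^{\ii\theta W_n-(1-\kappa)\theta^2/2}\right|\to0 .
\end{equation}
In statistical terms, local asymptotic normality survives the loss of the trajectory (cf.~\cite{lecam}).

Fix an integer $L$. Divide $[0,n]$ into $\lfloor n/L\rfloor$ intervals of length $L$ and one shorter interval, whose contribution to $S_n-\E[S_n\mid U]$ vanishes in $L^2$. For a full interval let $s(U_l)$ be the conditional variance of $K_l$, and let $\varphi(\eta,U_l)$ be the conditional characteristic function of $K_l-\E[K_l\mid U_l]$. The quantity $|\varphi(\eta,U_l)-e^{-\eta^2s(U_l)/2}|$ is at most $\eta^2s(U_l)$, and it is $o(\eta^2)$ for each value of $U_l$. Its mean is therefore $o(\eta^2)$ by dominated convergence.

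Take $\eta=\theta/\sqrt n$ and multiply over the intervals; the errors add up to $o(1)$. The ergodic theorem gives $n^{-1}\sum_l s(U_l)\to1-V(L)/L$. Hence
\[
\E[e^{\ii\theta S_n}\mid U]-\exp\Big(\ii\theta\,\E[S_n\mid U]-\tfrac12\theta^2\big(1-V(L)/L\big)\Big)\to0
\quad\text{in }L^1 .
\]
By Eq.~(\ref{pyth}), $\E(\E[S_n\mid U]-W_n)^2$ tends to $\epsilon_L=V(L)/L-\kappa$. Conditioning on $Y_n$, we see that the upper limit of the left-hand side of Eq.~(\ref{clt}) is at most $|\theta|\sqrt{\epsilon_L}+\theta^2\epsilon_L/2$. Letting $L\to\infty$ proves Eq.~(\ref{clt}).

The initial state is a function of $Y_n$, takes finitely many values and is independent of the clock. So Eq.~(\ref{clt}) also holds for each fixed starting site. Taking expectations and using $\E e^{\ii\theta S_n}\to e^{-\theta^2/2}$, we find that $W_n$ converges in law to the Gaussian law $\cN(0,\kappa)$ of mean $0$ and variance $\kappa$.

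\paragraph{Small shifts of time}
Fix a starting site, with state $o$. Let $P_n$ be the site occupation probability after $n$ steps and $\cP$ the transition matrix, so that $P_{n+1}=P_n\cP$. We need the following quantitative form of the zero-two law~\cite{os}:
\begin{equation}
\label{shift}
\|P_{n+q}-P_n\|\leq C/\sqrt n .
\end{equation}
We derive it by Ornstein's coupling. Choose words with $[w]=[w']$ and lengths $\ell$ and $\ell+q$. After adding a common prefix and suffix, they begin and end at $o$, and $\ell\geq1$. Cut the trajectory into independent blocks as follows. For each block choose $\ell$ or $\ell+q$ by a fair coin, and end the block at the first visit to $o$ after at least that many steps. The block length $\tau$ has finite variance. The pair (length, product) takes each of the values $(\ell,[w])$ and $(\ell+q,[w])$ with probability at least some $\epsilon>0$.

We can therefore couple two walks so that their block products always agree, while the lengths differ by $q$ or $-q$ with probability $\epsilon$ each and otherwise agree. The accumulated difference is a symmetric simple random walk on $q\mathbb{Z}$, possibly lazy. It first reaches $q$ after $H$ blocks, where $\Prob(H>m)=O(m^{-1/2})$. From then on we use identical blocks. If the first $H$ blocks of the first walk take at most $n$ steps, then $X_n=X'_{n+q}$. Taking $m=\lfloor n/(2\E\tau)\rfloor$ and using Chebyshev's inequality, we see that this fails with probability $O(n^{-1/2})$. This proves Eq.~(\ref{shift}). As $\Sigma$ is finite, one constant $C$ serves for all starting sites.

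\paragraph{The limiting distance}
Let $M_n$ be random non-negative integers, independent of the steps, such that the pair $\big((M_n-n)/\sqrt n,\ (M_n-n)\bmod q\big)$ converges in law to $(A,R)$. Let $M'_n$ be another such sequence, with limit $(A',R')$, and let $Z$ be an independent standard Gaussian variable. Our first main result is that, for every starting site,
\begin{multline}
\label{main}
\lim_{n\to\infty}\dtv(X_{M_n},X_{M'_n})\\
=\dtv\Big(\big(\sqrt\kappa\,A+\sqrt{1-\kappa}\,Z,\,R\big),\ \big(\sqrt\kappa\,A'+\sqrt{1-\kappa}\,Z,\,R'\big)\Big).
\end{multline}
To prove it, define for signed measures $m$ on the non-negative integers and $\alpha$ on the real line
\[
\Lambda m=\sum_k m(k)P_k,\qquad
\bar\Lambda m=\frac1q\sum_{j=0}^{q-1}(\Lambda m)\cP^j,\qquad
\cG\alpha=\int\cN(\sqrt\kappa\,\zeta,1-\kappa)\,\alpha(d\zeta).
\]

We begin with smooth clocks. Let $\gamma=\cN(0,1)$, let $f$ be smooth with compact support, and put $m_n^f(k)=\pi_n(k)f((k-n)/\sqrt n)$. The density of $\Lambda m_n^f$ with respect to the law of $Y_n$ is $\E[f(S_n)\mid Y_n]$. By Fourier inversion and Eq.~(\ref{clt}), it differs by $o(1)$ in $L^1$ from $\tilde f(W_n)$, where $\tilde f(y)=\E f(y+\sqrt{1-\kappa}\,Z)$.

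Let $Z'$ be another independent standard Gaussian variable. Then $\sqrt\kappa\,Z'+\sqrt{1-\kappa}\,Z$ has law $\gamma$, and given that it equals $\zeta$, the law of $Z'$ is $\cN(\sqrt\kappa\,\zeta,1-\kappa)$. Thus $\cG(f\gamma)$ has density $\tilde f(\sqrt\kappa\,\cdot)$ with respect to $\gamma$, and
\begin{equation}
\label{smooth}
\|\Lambda m_n^f\|\to\E|\tilde f(\sqrt\kappa\,Z')|=\|\cG(f\gamma)\| .
\end{equation}
The same limit holds for $\bar\Lambda$. Indeed, a fixed shift changes $m_n^f$ by $o(1)$ in norm, because
\begin{equation}
\label{poisson}
\sum_k|\pi_n(k-1)-\pi_n(k)|=\E|N_n/n-1|\leq n^{-1/2}.
\end{equation}

Next let $m_n$ and $m'_n$ be positive measures whose images under $k\mapsto(k-n)/\sqrt n$ converge weakly to finite measures $\alpha$ and $\alpha'$. We have $\bar\Lambda(\delta_{k+1}-\delta_k)=(P_{k+q}-P_k)/q$. By Eq.~(\ref{shift}), on $k\geq n/2$ the probability measure $\bar\Lambda\delta_k$ is therefore a Lipschitz function of $(k-n)/\sqrt n$, uniformly in $n$. The mass of $k<n/2$ tends to zero. Testing against functions of the site bounded by $1$ gives
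\[
\limsup_{n\to\infty}\|\bar\Lambda(m_n-m'_n)\|\leq C'\|\alpha-\alpha'\|_{\rm BL},
\]
where the bounded Lipschitz norm on the right metrises weak convergence of positive measures. A bound of the same form holds for $\|\cG(\alpha-\alpha')\|$, since $\kappa<1$. Now approximate $\alpha$ and $\alpha'$ in this norm by $f\gamma$ and $f'\gamma$, with $f,f'\geq0$ smooth and compactly supported. The rescaled $m_n^f$ converge weakly to $f\gamma$. The triangle inequality and Eq.~(\ref{smooth}), applied to $f-f'$, then yield
\begin{equation}
\label{averaged}
\|\bar\Lambda(m_n-m'_n)\|\to\|\cG(\alpha-\alpha')\| .
\end{equation}

Finally, let $m_n$ and $m_n'$ be the laws of $M_n$ and $M'_n$ restricted to the class $n+r$ modulo $q$, and put $\lambda_n=\Lambda(m_n-m'_n)$. The measures $\lambda_n\cP^j$, $0\leq j<q$, have disjoint supports, so $\|\bar\Lambda(m_n-m_n')\|$ is the average of their norms. These norms do not increase with $j$, and $\|\lambda_n\cP^q-\lambda_n\|\to0$ by Eq.~(\ref{shift}). Hence $\|\lambda_n\|$ also has the limit in Eq.~(\ref{averaged}), with $\alpha=\Prob(A\in\cdot\,,R=r)$ and $\alpha'=\Prob(A'\in\cdot\,,R'=r)$. Different classes lead to disjoint sets of sites, so summing over $r$ proves Eq.~(\ref{main}).

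\paragraph{The two standard walks}
For the Poisson clock, $A$ is standard Gaussian. By Eq.~(\ref{poisson}), $R$ is uniform and independent of $A$. To remove the parity effect, give the Polya walk $J$ extra steps, with $J$ independent and uniform on $\{0,\ldots,q-1\}$. Equation~(\ref{main}) becomes
\begin{equation}
\label{delta}
\lim_{n\to\infty}\dtv(X_{n+J},Y_n)=\Delta(\kappa):=\dtv\big(\cN(0,1-\kappa),\cN(0,1)\big).
\end{equation}
Here $\Delta(0)=0$. For $\kappa>0$, with $\Phi$ the standard Gaussian distribution function,
\[
\Delta(\kappa)=2\Phi\Big(\frac{x_\kappa}{\sqrt{1-\kappa}}\Big)-2\Phi(x_\kappa)>0,\qquad
x_\kappa=\sqrt{-\frac{(1-\kappa)\ln(1-\kappa)}{\kappa}} .
\]
We call the two models \textit{equivalent} when the limit in Eq.~(\ref{delta}) vanishes, that is, when $\kappa=0$. Without $J$ the limit is $1-\int\min(\phi_{1-\kappa},\phi_1/q)$, where $\phi_s$ is the density of $\cN(0,s)$.

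Other waiting times are covered as well. If they have mean $1$ and finite variance $s^2$, the renewal central limit theorem gives $A$ the law $\cN(0,s^2)$. Two such walks, each given $J$ extra steps, are therefore at the limiting distance
\begin{equation}
\label{renewal}
\dtv\big(\cN(0,1-\kappa+\kappa s^2),\ \cN(0,1-\kappa+\kappa s'^2)\big).
\end{equation}

Equation~(\ref{main}) also gives the exact constant in Eq.~(\ref{shift}). Put $\mathcal{D}=\cP^q-I$. Applying Eq.~(\ref{shift}) to each factor of $(\cP^{\lfloor n/2\rfloor}\mathcal{D})(\cP^{\lceil n/2\rceil}\mathcal{D})$ gives $\|P_n\mathcal{D}^2\|=O(1/n)$. Summing twice, we get $\|P_{n+kq}-P_n-kP_n\mathcal{D}\|=O(k^2/n)$. For $k=\lfloor\epsilon\sqrt n\rfloor$, Eq.~(\ref{main}) shows that $\dtv(X_{n+kq},X_n)$ tends to $2\Phi\big(\frac12\epsilon q\sqrt{\kappa/(1-\kappa)}\big)-1$. Dividing by $\epsilon$ and letting $\epsilon\to0$, we obtain
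\begin{equation}
\label{zerotwo}
\lim_{n\to\infty}\sqrt n\,\dtv(X_{n+q},X_n)=q\sqrt{\frac{\kappa}{2\pi(1-\kappa)}} .
\end{equation}

\paragraph{An exact formula for $\kappa$}
We return to the stationary start. In expressions such as $w\omega$, the path $\omega$ has law $\Prob$ conditioned to begin in the state where $w$ ends, and identities are meant almost surely. The law of $w\omega$ has a bounded density with respect to $\Prob$. For $c\in L^2(\Prob)$ and $w=a_1\ldots a_n$, put
\[
c(w;\omega)=\sum_{l=1}^n c(a_l\ldots a_n\omega).
\]
We call $c$ a \textit{current} if $c(w;\omega)=c(w';\omega)$ whenever $[w]=[w']$. We call it \textit{steady}, with velocity $v$, if $\E[c\mid a_2,a_3,\ldots]$ equals the constant $v$. On a group, these are the square-integrable cocycles over the Poisson boundary~\cite{kv} that have constant drift in the sense of~\cite{bq}. Our second main result is
\begin{equation}
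\label{formula}
\kappa=\max\left\{\frac{v^2}{\E c^2}\ :\ c\text{ is a steady current with velocity }v\right\},
\end{equation}
with the convention $0/0=0$. In particular, the two models are equivalent if and only if every steady current has zero velocity.

One inequality is a Cram\'er-Rao bound, of the kind that underlies the kinetic uncertainty relation~\cite{tb}. For a steady current put $C_t=\sum_{l\leq N_t}c(a_l,a_{l+1},\ldots)$. The terms, minus $v$, are reverse martingale differences and are independent of $N_t$. Hence
\begin{equation}
\label{moments}
\E C_t=\Cov(C_t,N_t)=vt,\qquad \Var\,C_t=t(\E c^2-v^2)+v^2t=t\,\E c^2 .
\end{equation}
Since $c$ is a current, $C_t$ is a function of $Y_t$ and of the steps made after time $t$. Given $Y_t$, those steps are independent of $N_t$. Therefore $vt=\Cov(C_t,\E[N_t\mid Y_t])$, and the Cauchy-Schwarz inequality gives $v^2/\E c^2\leq V(t)/t$. Thus $v^2/\E c^2\leq\kappa$.

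It remains, for $\kappa>0$, to construct a steady current with $v=1$ and $\E c^2\leq1/\kappa$. We obtain it as a limit of gradients, an idea used for other cocycles in~\cite{kl,ek}. For $a=(i,g,j)$ let $\check\mu(a)=\rho_i\mu(a)/\rho_j$. This is the probability that $a_1=a$ given later steps that begin at $j$. For a bounded function $u$ of the product $y$, put
\[
\nabla_au(y)=u(ay)-u(y),\qquad
\cL u=\sum_a\check\mu(a)\nabla_au,\qquad
\Gamma u=\sum_a\check\mu(a)(\nabla_au)^2,
\]
where $\nabla_au(y)=0$ unless $a$ ends where $y$ begins. Then $\Gamma u=\cL(u^2)-2u\cL u$ and $(\cL u)^2\leq\Gamma u$. Stationarity gives $\E\cL u(X_n)=\E u(X_{n+1})-\E u(X_n)$, and so
\begin{equation}
\label{generator}
\E\cL u(Y_t)=\frac{d}{dt}\E u(Y_t)=\frac1t\Cov(u(Y_t),N_t).
\end{equation}

Fix a large $t$ and truncate the function $y\mapsto\E[N_t\mid Y_t=y]$ at a high level. Its variance and its covariance with $N_t$ both approach $V(t)\geq\kappa t$ as the level grows. After rescaling and centring, we obtain a bounded $F$ with
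\[
\E\cL F(Y_t)=1,\qquad \E F(Y_t)^2\leq B:=t/\kappa+1 .
\]
Put $u_s=e^{s\cL}F$ for $0\leq s\leq t$. By Eq.~(\ref{generator}), $\E\cL u_s(Y_{t-s})=1$ for all $s$, and
\begin{align*}
\cE_1(s)&:=\E\,\Gamma u_s(Y_{t-s})=-\frac{d}{ds}\E\,u_s(Y_{t-s})^2,\\
\cE_2(s)&:=\E\,\Gamma(\cL u_s)(Y_{t-s})=-\frac{d}{ds}\E\,\big(\cL u_s(Y_{t-s})\big)^2 .
\end{align*}
Consequently $\int_0^t\cE_1\leq B$, and $\int_{s_0}^t\cE_2\leq\cE_1(s_0)$ for every $s_0$. Choose $s_0\leq t^{2/3}$ with $\cE_1(s_0)\leq Bt^{-2/3}$. Then some $s\in[t^{2/3},t-t^{2/3}]$ satisfies
\[
\cE_1(s)+t^{1/3}\cE_2(s)\leq\frac{B(1+t^{-1/3})}{t-2t^{2/3}}=\frac1\kappa+o(1).
\]
Letting $t\to\infty$, we obtain times $r_k\to\infty$ and bounded functions $f_k$ such that
\begin{equation}
\label{approx}
\E\cL f_k(Y_{r_k})=1,\quad
\limsup_{k\to\infty}\E\,\Gamma f_k(Y_{r_k})\leq\frac1\kappa,\quad
\E\,\Gamma(\cL f_k)(Y_{r_k})\to0 .
\end{equation}

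To pass to functions of the path, put $\Pi_r\psi(\omega)=\sum_n\pi_r(n)\psi(X_n(\omega))$ for bounded $\psi$. Jensen's inequality gives $\E(\Pi_r\psi)^2\leq\E\psi(Y_r)^2$. Let $w$ be a word of length $j$, and write $(n)_j=n(n-1)\cdots(n-j+1)$. Since $\pi_r(n-j)=\pi_r(n)(n)_j/r^j$,
\[
\Pi_r\psi(w\omega)-\Pi_r\big(\psi([w]\,\cdot)\big)(\omega)
=\sum_n\pi_r(n)\Big(1-\frac{(n)_j}{r^j}\Big)\psi(X_n(w\omega)).
\]
We have $\E(1-(N_r)_j/r^j)^2\to0$ as $r\to\infty$. The Cauchy-Schwarz inequality and the bounded density of $w\omega$ therefore give
\begin{equation}
\label{commute}
\E\Big(\Pi_r\psi(w\omega)-\Pi_r\big(\psi([w]\,\cdot)\big)(\omega)\Big)^2\leq\epsilon_w(r)\,\E\psi(Y_r)^2,
\end{equation}
where $\epsilon_w(r)\to0$ does not depend on $\psi$.

Define $c_k(a\omega)=\Pi_{r_k}(\nabla_af_k)(\omega)$. Then $\E c_k^2\leq\E\,\Gamma f_k(Y_{r_k})$, so a subsequence converges weakly in $L^2(\Prob)$ to some $c$ with $\E c^2\leq1/\kappa$. For $w=a_1\ldots a_n$ we have the telescoping identity
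\[
f_k([w]y)-f_k(y)=\sum_{l=1}^n(\nabla_{a_l}f_k)([a_{l+1}\ldots a_n]\,y).
\]
Apply Eq.~(\ref{commute}) to each term, noting that $\E(\nabla_af_k(Y_{r_k}))^2$ is bounded in $k$ for each $a$ by Eq.~(\ref{approx}). This shows that $c_k(w;\cdot)$ differs by $o(1)$ in $L^2$ from $\Pi_{r_k}\big(f_k([w]\,\cdot)-f_k\big)$, which depends on $w$ only through $[w]$. The map $c\mapsto c(w;\cdot)$ is bounded and linear, hence weakly continuous. So $c$ is a current.

Finally, $\E[c_k\mid a_2,a_3,\ldots]=v_k(a_2,a_3,\ldots)$, where $v_k=\Pi_{r_k}\cL f_k$ has mean $1$. By Eq.~(\ref{commute}) with $\psi=\cL f_k$, for each step $a$,
\[
v_k(a\omega)-v_k(\omega)=\Pi_{r_k}(\nabla_a\cL f_k)(\omega)+o(1)\quad\text{in }L^2 .
\]
The right-hand side tends to zero by the last part of Eq.~(\ref{approx}). The weak limit of $v_k$ is thus invariant under the shift of the path, and by ergodicity it equals $1$. Hence $c$ is steady with velocity $1$, which completes the proof of Eq.~(\ref{formula}).

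\paragraph{Euclidean and other Liouville lattices}
Let $c$ be a current and $a$ a step, and put $f(\omega)=c(a\omega)$. Then $f(w\omega)=c(aw;\omega)-c(w;\omega)$ depends on $w$ only through $[w]$. So $H([w])=\E\arctan f(w\omega)$ is a bounded harmonic function of the site reached, and $H(X_n)\to\arctan f$ by martingale convergence.

Suppose the walk is \textit{Liouville}, meaning that from each starting site the bounded harmonic functions on the accessible sites are constant. Then $f$ is constant, so every current depends on its first step only. The same conclusion holds whenever $G$ is abelian. In that case $f$ is unchanged by finite permutations of the excursions between returns to the initial state, and the Hewitt-Savage zero-one law applies.

For a Liouville walk on a group, the currents are thus the additive functions $\chi$ on the semigroup generated by the steps that have $\E\chi(g_1)^2<\infty$. All of them are steady, and
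\begin{equation}
\label{liouville}
\kappa=\max_\chi\frac{(\E\chi(g_1))^2}{\E\chi(g_1)^2}.
\end{equation}
In particular, $\kappa=0$ for every symmetric Liouville walk on a group.

For $G=\mathbb{Z}^d$ and any unit cell, the sum of a current along words from a fixed state $o$ back to $o$ is an additive function of the displacement. It is therefore the scalar product with some $\theta\in\mathbb{R}^d$. The remainder $c-\theta\cdot g$ sums to zero on all these words, so $c(i,g,j)=\theta\cdot g+h(j)-h(i)$ for some $h$. This function is in $L^2$ exactly when $\E(\theta\cdot g_1)^2<\infty$. For each such $\theta$, it can be made steady by solving the Poisson equation for $h$ with the reversed chain on $\Sigma$. Then $C_t$ differs from the displacement along $\theta$ by a bounded amount, and Eqs.~(\ref{formula}) and (\ref{moments}) give
\begin{equation}
\label{euclid}
\kappa=\max_{\theta\,:\ \E(\theta\cdot g_1)^2<\infty}\ \frac{v_\theta^2}{\sigma_\theta^2}.
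\end{equation}
Here $v_\theta$ and $\sigma_\theta^2$ are the long-time mean and variance, per unit time, of the Montroll-Weiss displacement along $\theta$.

\paragraph{Trees and hyperbolic lattices}
The Bethe lattice with coordination number $z\geq3$ corresponds to the free product of $z$ groups of order two, with a one-point cell and probability $1/z$ for each generator $g$. The walk converges to an end $\xi(\omega)$ of the tree, whose law $\nu$ is uniform. Every bounded harmonic function is the Poisson integral of a bounded function of the end~\cite{woess}. Applying this to $H$ shows that every current has the form $c(g\omega)=c_g(\xi(\omega))$. Since $gg$ has the same product as the empty word, $c_g(g\xi)=-c_g(\xi)$.

Let $B_g$ be the set of ends that do not begin with $g$, so that $\nu(B_g)=(z-1)/z$. Multiplication by $g$ maps $B_g$ onto its complement and divides $\nu$ by $z-1$. Hence
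\[
\int c_g\,d\nu=\frac{z-2}{z-1}\int_{B_g}c_g\,d\nu,\qquad
\int c_g^2\,d\nu=\frac{z}{z-1}\int_{B_g}c_g^2\,d\nu .
\]
The Cauchy-Schwarz inequality, on $B_g$ and then over $g$, gives $v^2\leq(1-2/z)^2\,\E c^2$. Equality holds when $c_g$ is $1$ on $B_g$ and $-1$ elsewhere. This is a current, because $c(w;\omega)=\lim_n(|[w]X_n|-|X_n|)$ with $|\cdot|$ the distance from the origin. It is steady with velocity $1-2/z$. Therefore
\begin{equation}
\label{bethe}
\kappa=(1-2/z)^2 .
\end{equation}

On any lattice, suppose that an observable $F$ has $(F(X_n)-vn)/\sqrt n\to\cN(0,\sigma^2)$ in law, with $v\neq0$. Apply Eq.~(\ref{main}) to $M_n=n$ and $M'_n=n+q\lfloor\sqrt n/q\rfloor$. The distance cannot increase on applying $F$ or on passing to weak limits, so $\kappa/(1-\kappa)\geq v^2/\sigma^2$. Equivalently,
\begin{equation}
\label{observable}
\kappa\geq\frac{v^2}{v^2+\sigma^2}.
\end{equation}
Benoist and Quint~\cite{bq} proved such a central limit theorem, with $v>0$ and $F$ the word length, for every non-elementary, non-arithmetic walk with finite second moment on a Gromov hyperbolic group. All these walks therefore have $\kappa>0$. They include the simple random walk on every non-elementary hyperbolic group.

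\section{Conclusions}

We close by comparing these results with the earlier ones. For the nearest-neighbour walk of~\cite{blo} in a field $E$ at reciprocal temperature $\beta$, with probabilities $p_{\pm x}$ of jumping along and against the field, Eq.~(\ref{euclid}) gives
\begin{equation}
\kappa=\frac{(p_x-p_{-x})^2}{p_x+p_{-x}}
=\frac{\sinh^2(\beta E/2)}{\cosh(\beta E/2)\,[\cosh(\beta E/2)+d-1]} .
\end{equation}
The ratio of the two variances found there is exactly $1-\kappa$. By Eq.~(\ref{delta}), this ratio fixes the limiting distance between the entire distributions. On any periodic Euclidean lattice with jumps of finite variance, velocity ${\bf v}$ and non-degenerate continuous-time diffusion tensor ${\bf D}$, Eq.~(\ref{euclid}) reads $\kappa={\bf v}\cdot(2{\bf D})^{-1}{\bf v}$. By Koza's relation~\cite{koza}, $1-\kappa$ is then the ratio of the determinants of the two diffusion tensors.

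Outside this setting, bias and non-equivalence are different properties. On $\mathbb{Z}$, with a one-point cell and arbitrary jumps, the two models are equivalent if and only if the jump has zero mean \textit{or} infinite variance. A biased walk with heavy tails thus does not reveal its clock. On the Bethe lattice and on the hyperbolic lattices above, the models are \textit{not} equivalent even for symmetric jumps, because the distance from the origin counts the steps. What matters in every case is whether there is a steady current with non-zero velocity. If there is none, Eq.~(\ref{renewal}) shows that all waiting times of mean $1$ and finite variance give the same long-time distribution, up to parity.

Note that failure of the Liouville property is not enough to make $\kappa$ positive. Let each jump on the Bethe lattice consist of a random number of nearest-neighbour steps, with infinite variance. The non-constant bounded harmonic functions persist. Given the total number of elementary steps, however, the position is independent of $N_t$. So $V(t)$ is at most its value for the corresponding walk on $\mathbb{Z}$, and $\kappa=0$. We have not settled whether this can also happen for a symmetric non-Liouville walk with finitely many possible jumps.

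\end{document}
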